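\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3.2cm,top=3.5cm,right=3.2cm,bottom=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dvol}{\,\mathrm{dvol}}

\title[Equidistribution of Minimal Green Energy Points]{An Elementary Proof of the Equidistribution of Minimal Green Energy Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beltr\'an, Corral and Criado del Rey proved that the uniform measure is the only minimizer of the Green energy of a compact Riemannian manifold, and that discrete minimizers are asymptotically uniformly distributed. We give a short proof of both statements. The Green function is cut off at a large value, and the required estimate is obtained by integrating a product of two non--negative functions. No mollifiers, heat kernels, eigenfunctions or theorems of potential theory are used.
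\end{abstract}

\maketitle

\section{Introduction}

An old way of spreading points evenly over a space is to let them repel each other. Thomson \cite{thomson} considered electrostatic repulsion in 1904, and the seventh of Smale's problems \cite{smale} asks for points on the sphere $\mathbb{S}^2$ that nearly minimize the logarithmic energy $\sum_{i\neq j}\log\|x_i-x_j\|^{-1}$. The book \cite{book} gives a full account of the subject.

Up to constants, the logarithmic kernel is the Green function of $\mathbb{S}^2$. This led Beltr\'an, Corral and Criado del Rey \cite{bcc} to study, on any compact manifold $\M$ with Green function $G$, the \emph{Green energy}
\[
E_G(x_1,\dots,x_N)=\sum_{i\neq j}G(x_i,x_j).
\]
The purpose of this article is to give a simpler proof of their main result.

\begin{theorem}[Main, {\cite[Theorem 1.1]{bcc}}]\label{th:main}
Let $G$ be the Green function of a compact Riemannian manifold $\M$ of dimension $n>1$, and let $\lambda$ be the normalized volume measure. Then $\lambda$ is the only minimizer of
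\[
\I_G[\mu]=\int_{x,y\in\M}G(x,y)\,d\mu(x)\,d\mu(y)
\]
among probability measures on $\M$. Moreover, if $\omega_N^*$ is an $N$--point minimizer of $E_G$ for each $N>1$, then
\[
\frac1N\sum_{x\in\omega_N^*}\delta_x\stackrel{*}{\rightharpoonup}\lambda
\qquad\text{as }N\to\infty.
\]
\end{theorem}

\subsection{Earlier proofs and related ideas}
Normalize $G$ so that $\I_G[\lambda]=0$. The difficulty is to show that $\I_G[\mu]>0$ for every other probability measure. For a smooth density this is an integration by parts, but a general measure calls for some regularization.

In \cite{bcc} the measure is regularized with mollifiers built from the exponential map. The energies are shown to converge by a series of estimates for singular integrals, together with upper and lower bounds for $G$ in terms of the distance. It follows that $G$ is strictly conditionally positive definite, and two general theorems from \cite{book} complete the proof.

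The shortest earlier route that we know of uses the heat kernel $p_s$. It goes back to Elkies for surfaces \cite[Chapter VI, \S5]{lang}, and was developed in all dimensions by Garc\'ia-Zelada \cite{gz} and Steinerberger \cite{steinerberger}. One writes $G=\int_0^\infty(p_s-V^{-1})\,ds$, where $V$ is the volume, and discards the small times to obtain a smooth positive definite kernel. This requires the existence and positivity of $p_s$, its spectral or semigroup theory, and the identification of the integral with $G$. The method also yields rates of convergence, which we do not pursue. For a potential--theoretic approach in dimension two, see Baker and Rumely \cite{br}.

Here we replace $G$ by a smooth version of $\min(G,T)$. The chain rule shows that this preserves the inequality $\Delta G\geq -V^{-1}$ (Lemma \ref{lem:cut}), and the single computation \eqref{eq:key} then takes the place of both the mollifier estimates and the theory of the heat equation. We need no bound on the rate at which $G$ blows up, we do not have to show that any kernel is positive definite, and the cases $n=2$ and $n>2$ are treated together. Beyond calculus and basic measure theory, the only result we quote is the existence of $G$, in the form of Theorem \ref{th:green}.

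Several ingredients are borrowed. In Euclidean space, truncating the Coulomb kernel amounts to smearing each charge over a sphere. This is an idea of Onsager \cite{onsager}, and it is used to compare energies with Dirichlet integrals by Rougerie and Serfaty \cite{rs} and Petrache and Serfaty \cite{ps}; see also \cite[Chapter 4]{serfaty}. It is classical that concave increasing functions preserve superharmonicity. The inequality of Proposition \ref{prop:main} is essentially the one in \cite[Section 3]{gz}, where the proof relies on the approximation result of \cite{bcc}. The final passage from measures to point sets is the standard one \cite[Chapter 4]{book}, which we write out in full. Our contribution is the observation that truncating the \emph{values} of $G$ works on every compact manifold, with no geometric estimates, and is enough for the whole theorem.

\section{Green Function}

\subsection{Notation and conventions}
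The manifold $\M$ is smooth, compact and without boundary. It is also connected, as the existence of $G$ requires. We write $d$ for its distance, $\mathrm{dvol}$ for its volume measure and $V$ for its volume, so that $d\lambda=V^{-1}\mathrm{dvol}$. Measures are Borel, and integrals are over $\M$ unless otherwise indicated. As in \cite{bcc}, the sign of the Laplacian is $\Delta=-\operatorname{div}\nabla$. Thus, for $u,f\in C^\infty(\M)$,
\begin{equation}\label{eq:parts}
\int u\,\Delta f\dvol=\int\langle\nabla u,\nabla f\rangle\dvol.
\end{equation}

\subsection{The Green function in a compact manifold}
The following is the textbook existence theorem.

\begin{theorem}[{\cite[Theorem 4.13 and its proof]{aubin}}]\label{th:green}
There is a symmetric function $G:\M\times\M\to\R\cup\{+\infty\}$ such that:
\begin{enumerate}
\item $G$ is finite and smooth off the diagonal, $G(x,x)=+\infty$, and $G(x,y)\to+\infty$ uniformly as $d(x,y)\to0$.
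\item For each $x\in\M$, the function $G(x,\cdot)$ is integrable and has integral zero.
\item For each $x\in\M$ and $f\in C^\infty(\M)$,
\[
\int G(x,y)\,\Delta f(y)\dvol(y)=f(x)-\int f\,d\lambda.
\]
\end{enumerate}
\end{theorem}

Taking $f$ supported away from $x$ in (3), we get
\begin{equation}\label{eq:lapG}
\Delta_yG(x,y)=-V^{-1}\qquad\text{for }y\neq x.
\end{equation}

\begin{remark}
The limit in (1) comes from the construction of $G$ as the Euclidean fundamental solution, evaluated at $d(x,y)$, plus terms of lower order. It says only that $G$ is continuous as a map into $\R\cup\{+\infty\}$, which is often included in the definition (see \cite[Section 1]{gz}). In particular $G$ is bounded below, and $E_G$ attains its minimum on $\M^N$, necessarily at distinct points. Property (2) fixes the additive constant in $G$, whose choice has no effect on the minimizers.
\end{remark}

\section{Proof of Theorem \ref{th:main}}

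\subsection{Energies and potentials}
Let $\mu$ be a probability measure on $\M$. If $K$ is a Borel function on $\M\times\M$ that is bounded below, we write
\[
U_K^\mu(y)=\int K(x,y)\,d\mu(x),\qquad \I_K[\mu]=\int U_K^\mu\,d\mu.
\]
Since $G$ is bounded below, (2) in Theorem \ref{th:green} shows that $G$ is integrable with respect to $\mu\otimes\lambda$. By Fubini's Theorem, $U_G^\mu\in L^1(\lambda)$, and (2) and (3) give
\begin{equation}\label{eq:potential}
\int U_G^\mu\,d\lambda=0,\qquad
\int U_G^\mu\,\Delta f\dvol=\int f\,d\mu-\int f\,d\lambda
\quad\text{for }f\in C^\infty(\M).
\end{equation}
In particular, $\I_G[\lambda]=0$.

\subsection{Truncation of the Green function}
Fix a smooth non--increasing function $\eta:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $T\geq1$ and $t\in\R\cup\{+\infty\}$, define
\[
\chi_T(t)=\int_0^t\eta(s/T)\,ds,\qquad G_T=\chi_T\circ G.
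\]
Thus $0\leq\chi_T'\leq1$ and $\chi_T''\leq0$. Also, $\chi_T(t)=t$ for $t\leq T$, and $\chi_T$ is constant for $t\geq2T$.

\begin{lemma}\label{lem:cut}
The functions $G_T$ satisfy:
\begin{enumerate}
\item $G_T\leq2T$, and $G_T$ increases to $G$ at every point of $\M\times\M$ as $T\to\infty$.
\item $G_T$ is smooth on all of $\M\times\M$, and $\Delta_yG_T\geq-V^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\chi_T\leq2T$. For $t\in[0,+\infty]$, the value $\chi_T(t)$ increases to $t$ because $\eta(s/T)$ increases to $1$, while for $t<0$ it equals $t$. This gives (1).

By (1) in Theorem \ref{th:green}, the set $\{G>2T\}$ is an open neighbourhood of the diagonal. There $G_T$ is constant, so (2) holds. Off the diagonal $G_T$ is a composition of smooth functions, and the chain rule and \eqref{eq:lapG} give
\[
\Delta_yG_T=-\chi_T''(G)\,\|\nabla_yG\|^2-\chi_T'(G)\,V^{-1}\geq-V^{-1}.\qedhere
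\]
\end{proof}

\subsection{Positivity of the Green energy}

\begin{proposition}\label{prop:main}
Let $\mu$ be a probability measure with $\I_G[\mu]<\infty$. Then, for every $f\in C^\infty(\M)$,
\[
\left(\int f\,d\mu-\int f\,d\lambda\right)^2\leq\I_G[\mu]\int\|\nabla f\|^2\dvol.
\]
\end{proposition}

\begin{proof}
Write $U=U_G^\mu$ and $u_T=U_{G_T}^\mu$. By Lemma \ref{lem:cut} and differentiation under the integral sign, $u_T$ is smooth and
\[
U-u_T\geq0,\qquad \Delta u_T+V^{-1}\geq0.
\]
We integrate the product of these two functions, using \eqref{eq:potential} for the terms containing $U$ and \eqref{eq:parts} for $u_T\Delta u_T$:
\begin{equation}\label{eq:key}
\begin{aligned}
0&\leq\int(U-u_T)(\Delta u_T+V^{-1})\dvol\\
&=\int u_T\,d\mu-2\int u_T\,d\lambda-\int\|\nabla u_T\|^2\dvol.
\end{aligned}
\end{equation}
Now $\int u_T\,d\mu\leq\int U\,d\mu=\I_G[\mu]$. Hence \eqref{eq:parts}, the Cauchy--Schwarz inequality and \eqref{eq:key} yield
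\[
\left(\int u_T\,\Delta f\dvol\right)^2\leq\left(\I_G[\mu]-2\int u_T\,d\lambda\right)\int\|\nabla f\|^2\dvol.
\]
Let $T\to\infty$. By monotone convergence, $u_T$ increases to $U$ pointwise, and so $u_T\to U$ in $L^1(\lambda)$. The last inequality therefore holds with $U$ in place of $u_T$, and by \eqref{eq:potential} this is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $\mu\neq\lambda$ be a probability measure. Smooth functions are dense in $C(\M)$, so $\int f\,d\mu\neq\int f\,d\lambda$ for some smooth $f$. Either $\I_G[\mu]=+\infty$ or Proposition \ref{prop:main} applies to this $f$, and in both cases
\begin{equation}\label{eq:strict}
\I_G[\mu]>0=\I_G[\lambda].
\end{equation}
This proves the first statement.

For the second, let $\mu_N=\frac1N\sum_{x\in\omega_N^*}\delta_x$. The mean of $E_G$ with respect to $\lambda^{\otimes N}$ is $N(N-1)\I_G[\lambda]=0$, so $E_G(\omega_N^*)\leq0$. Using $G_T\leq G$ for the terms with $i\neq j$ and $G_T\leq2T$ for the $N$ diagonal terms, we get
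\[
\I_{G_T}[\mu_N]\leq\frac{E_G(\omega_N^*)+2TN}{N^2}\leq\frac{2T}{N}.
\]
Let $\mu$ be the weak$^*$ limit of a subsequence of $(\mu_N)$. Along this subsequence, $\mu_N\otimes\mu_N$ converges weak$^*$ to $\mu\otimes\mu$. Since $G_T$ is continuous, $\I_{G_T}[\mu]\leq0$ for every $T$. Monotone convergence gives $\I_G[\mu]\leq0$, and so $\mu=\lambda$ by \eqref{eq:strict}. The probability measures on $\M$ form a sequentially weak$^*$ compact set, hence the whole sequence $(\mu_N)$ converges to $\lambda$. \qed

\end{document}
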